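# A short proof of well-posedness for equivariant Schrödinger maps from the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Zhao proved that the Schrödinger map equation from $\mathbb H^2$ to $\mathbb S^2$ has unique local solutions in $\mathfrak H^3$. They also proved that the 1-equivariant problem is well posed in the energy space, locally in time below energy $4\pi$ and globally for small energy. We give a short, complete proof of both theorems. One pointwise identity shows that passing from a map to its gauged derivative is locally bi-Lipschitz. One $L^2$ difference estimate then gives convergence of regular solutions and, applied to time translates, persistence of regularity. The local result holds at every finite energy and for every boundary value at infinity.

## 1. Introduction

Let $(r,\theta)$ be polar coordinates about a point $o\in\mathbb H^2$. Write $s=\sinh r$ and $c=\cosh r$; inside integrals these are evaluated at the variable of integration. For maps $u$ into $\mathbb S^2\subset\mathbb R^3$, the Schrödinger map equation and its energy are

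$$u_t=u\times\Delta u=\operatorname{div}(u\times\nabla u),\qquad E(u)=\tfrac12\|\nabla u\|_2^2. \tag{1.1}$$

Here $\nabla$ is the connection of $\mathbb H^2$, acting componentwise, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb H^2)$.

Let $\mathfrak H^3$ be the set of maps $u:\mathbb H^2\to\mathbb S^2$ with $\nabla u\in H^2$. A solution on a compact interval $I$ is *regular* if $\nabla u\in L^\infty(I;H^2)$.

A map is *equivariant* if $u(r,\theta)=R_\theta u(r,0)$, where $R_\theta$ is the rotation by $\theta$ about $k=(0,0,1)$. Its *profile* is $u(\cdot,0)$. For $a\in\mathbb S^2$, let $\mathcal E^a$ be the set of equivariant maps of finite energy whose profile tends to $k$ as $r\to0$ and to $a$ as $r\to\infty$. It carries the energy metric

$$d(u,\tilde u)=\|\nabla(u-\tilde u)\|_2 .$$

**Theorem A.** *For $u_0\in\mathfrak H^3$ there is $T>0$, depending only on a bound for $\|\nabla u_0\|_{H^2}$, such that (1.1) has a unique regular solution on $[0,T]$ with data $u_0$.*

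**Theorem B.** *Let $a\in\mathbb S^2$ and $u_0\in\mathcal E^a$.*

*(i) There are $T>0$ and an open ball $\mathcal B\subset\mathcal E^a$ about $u_0$ with the following properties. The regular solutions with data in the dense subset $\mathcal B\cap\mathfrak H^3$ exist on $[0,T]$. The solution map extends uniquely to a Lipschitz map $\mathcal B\to C([0,T];\mathcal E^a)$.*

*In particular, exactly one $u\in C([0,T];\mathcal E^a)$ with $u(0)=u_0$ is a limit in this space of regular solutions. It solves (1.1) in distributions and conserves energy.*

*(ii) There is an absolute constant $\varepsilon_0>0$ such that, if $E(u_0)<\varepsilon_0$, then $[0,T]$ may be replaced by any compact interval containing $0$.*

### Previous results

Theorem A is Theorem 1.1 of Huang, Wang and Zhao [9]. Their Theorem 1.2 is the case $a=k$, $E(u_0)<4\pi$ of Theorem B; their class $\mathcal E_0$ is our $\mathcal E^k$. I know of no other proof of that theorem. The later stability theorems of Lawrie–Lührmann–Oh–Shahshahani [12] and Li [13] allow non-equivariant data near harmonic maps, but require more regularity than finite energy.

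On $\mathbb R^2$, the equivariant theory is due to Chang–Shatah–Uhlenbeck [4], Gustafson–Kang–Tsai [7] and Bejenaru–Ionescu–Kenig–Tataru [2]. The proof in [9] follows [2]. On Euclidean or closed domains, regular solutions were constructed in [17, 6, 14, 11, 5]. Uniqueness by parallel transport is proved in [14, 15].

### What is new

The main new ingredient is Lemma 1, which compares two maps with their gauged derivatives in both directions. With it, we only estimate the gauged derivatives of actual solutions. We never solve the gauged system and never differentiate it in space.

| Step in [9] (arXiv numbering) | Replacement here |
|---|---|
| Wave map approximation with three energies (§3) | A semilinear regularization with one energy |
| Lipschitz bounds for the frame, and reconstruction of the map from its field (§4.1, §4.2) | The identity (4.5) |
| Resolvent expansion and dispersive estimates with a potential (§5.1) | Duhamel's formula, since the potential is bounded |
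| Solving the gauged system and propagating its compatibility condition (§5.2) | Not needed |
| $H^1$ and $H^2$ estimates for the field, and comparison with $\mathfrak H^3$ (§4.1, §5.2) | The $L^2$ difference estimate, applied to a time translate |

The removal of the hypotheses $E<4\pi$ and $a=k$ is a by-product.

Several ideas are borrowed. The radially parallel frame is from [4], and the fields $\psi_\pm$ and their equations are from [2, 9]; we rederive them. One of the two potentials is already treated perturbatively in [9]. Obtaining spatial regularity from a time derivative is Kato's idea [10]. Fourth-order regularization was used in [11, 5]. The uniqueness argument is of Yudovich type and uses the Brezis–Gallouet inequality [3].

## 2. Standard facts

We use the following facts, and no result of [9].

**(S1)** We have $H^1\subset L^p$ for $2\le p<\infty$ and $H^2\subset L^\infty$. For tensors $F$ and functions $\varphi$,

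$$\|\nabla F\|_3\lesssim\|F\|_2^{1/3}\|F\|_{H^2}^{2/3},\qquad \|\nabla\varphi\|_{H^{m+1}}\lesssim\|\nabla\varphi\|_2+\|\Delta\varphi\|_{H^m}.$$

These are the usual local estimates, summed over a cover by unit balls with bounded overlap. For the last one, subtract from $\varphi$ its mean on each ball.

**(S2)** The operator $-\Delta$ is essentially self-adjoint on $C_c^\infty$, satisfies $-\Delta\ge\frac14$, and $\|(-\Delta)^{m/2}\varphi\|_2$ is an equivalent norm on $H^m$ (see [16] and [1, §2]). We use this norm for functions.

**(S3)** Hardy's operators $\varphi\mapsto x^{-1}\int_0^x\varphi\,dx'$ and $\varphi\mapsto\int_x^\infty\varphi\,dx'/x'$ are bounded on $L^3(0,\infty)$ [8].

**(S4)** The free Strichartz estimate $\|e^{it\Delta}\varphi\|_{L^3([0,1];L^6)}\lesssim\|\varphi\|_2$ holds on $\mathbb H^2$ [1, Theorem 3.6].

In [9], $\mathfrak H^3$ is defined by $du,Ddu,D^2du\in L^2$, where $D$ is the tangential part of $\nabla$. The two definitions agree. Indeed,

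$$|\nabla^2u-Ddu|\lesssim|du|^2,\qquad |\nabla^3u-D^2du|\lesssim|du||Ddu|+|du|^3 .$$

By (S1) and $|\nabla|F||\le|DF|$, each norm is bounded by a polynomial in the other.

We will often use the function

$$y(r)=\int_r^\infty\frac{d\rho}{\sinh\rho}=\log\coth\frac r2 .$$

In the coordinates $(y,\theta)$ the metric is $s^2(dy^2+d\theta^2)$. For radial $\varphi$, Cauchy–Schwarz gives

$$\int_r^\infty|\varphi|\,d\rho\le y(r)^{1/2}\|\varphi\|_2. \tag{2.1}$$

Let $z\in H^1$ have bounded gradient, and let $m(\rho)$ be its mean over the circle of radius $\rho$ about a point $p$. Then $|z(p)-m(\rho)|\le\rho\|\nabla z\|_\infty$. Also $m\in L^2$ and $\|m'\|_2\le\|\nabla z\|_2$. Applying (2.1) to $m'$ gives the Brezis–Gallouet inequality

$$\|z\|_\infty\le\rho\|\nabla z\|_\infty+y(\rho)^{1/2}\|\nabla z\|_2\qquad(\rho>0). \tag{2.2}$$

## 3. Proof of Theorem A

Repeated indices are summed in an orthonormal frame.

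### Uniqueness

A regular solution has $u_t\in L^\infty_tH^1$, so $u-u_0$ is Lipschitz in time with values in $H^1$. Let $z=u-\tilde u$ be the difference of two regular solutions with the same data. Then $z_t=u\times\Delta z+z\times\Delta\tilde u$, so

$$\tfrac12\tfrac d{dt}\|\nabla z\|_2^2=-\int(z\times\Delta\tilde u)\cdot\Delta z=\int(z\times\nabla_j\Delta\tilde u)\cdot\nabla_jz\le C\|z\|_\infty\|\nabla z\|_2 .$$

By (2.2), for small $\rho$ the right side is at most $C\rho^2+Cy(\rho)^{1/2}\|\nabla z\|_2^2$. Gronwall's lemma gives

$$\|\nabla z(t)\|_2^2\le C\rho^2\exp\big(Cy(\rho)^{1/2}\big).$$

Since $y(\rho)\sim\log(1/\rho)$, letting $\rho\to0$ yields $z=0$.

### Existence

**A regularized problem.** The map $u_0$ need not be constant at infinity, so we subtract its harmonic part. By (S2) there is $w_0\in H^3$ with $\Delta w_0=\Delta u_0$. Then $h=u_0-w_0$ is bounded and harmonic, and $\nabla h\in H^4$ by (S1). We seek $u=h+w$ with $w\in H^3$. Below, $P$ denotes various polynomials in $\|w\|_{H^3}$ whose coefficients depend only on a bound for $\|\nabla u_0\|_{H^2}$.

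For $\mathbb R^3$-valued $u$, put

$$B(u)=\tfrac12\Delta^2|u|^2-u\cdot\Delta^2u=\Delta|\nabla u|^2+2\nabla_ju\cdot\nabla_j\Delta u+|\Delta u|^2 .$$

For $0<\varepsilon\le1$, consider

$$w_t+\varepsilon\Delta^2w=G(w):=u\times\Delta u-\varepsilon B(u)u,\qquad w(0)=w_0. \tag{3.1}$$

The expression $B(u)$ is a sum of contractions of $\nabla u\otimes\nabla^3u$ and $\nabla^2u\otimes\nabla^2u$. By (S1), the map $G:H^3\to L^2$ is therefore Lipschitz on bounded sets, and

$$\|u\times\Delta u\|_{H^1}\le P,\qquad\|B(u)u\|_{H^1}\le P\cdot(1+\|w\|_{H^4}). \tag{3.2}$$

Since $\|e^{-\varepsilon t\Delta^2}\|_{L^2\to H^3}\lesssim(\varepsilon t)^{-3/4}$, Picard iteration gives a solution $w\in C_tH^3$. It continues as long as its $H^3$ norm stays bounded.

By the spectral theorem, if $w_0\in H^m$ and $G\in L^2_tH^{m-2}$, then $w\in L^2_tH^{m+2}$ and

$$\tfrac12\tfrac d{dt}\|w\|_{H^m}^2+\varepsilon\|w\|_{H^{m+2}}^2=\langle G,(-\Delta)^mw\rangle. \tag{3.3}$$

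On compact time intervals this applies with $m=2$, and then, by (3.2), with $m=3$. So $w\in L^2_tH^5$, which justifies the computations below.

**The constraint $|u|=1$.** The function $\mu=|u|^2-1=(u+u_0)\cdot(w-w_0)$ lies in $L^2$ and vanishes initially. By the definition of $B$, it satisfies $\mu_t+\varepsilon\Delta^2\mu=-2\varepsilon B\mu$. Hence

$$\tfrac12\tfrac d{dt}\|\mu\|_2^2+\varepsilon\|\Delta\mu\|_2^2\le2\varepsilon\|B\|_2\|\mu\|_\infty\|\mu\|_2\le\varepsilon\|\Delta\mu\|_2^2+P\|\mu\|_2^2 .$$

Thus $\mu=0$.

**A uniform bound.** Put $W=\Delta u=\Delta w$, $b_j=u\times\nabla_ju$ and $n_j=u\cdot\nabla_jW$. Differentiating $u\cdot W=-|\nabla u|^2$ gives

$$n_j=-\nabla_j|\nabla u|^2-\nabla_ju\cdot W,\qquad u\cdot\Delta W=\nabla_jn_j-\nabla_ju\cdot\nabla_jW .$$

So (S1) yields $\|n_jb_j\|_{H^1}+\|u\cdot\Delta W\|_2\le P$. Since $\nabla_ju=b_j\times u$,

$$\Delta(u\times W)=u\times\Delta W+2\nabla_ju\times\nabla_jW=u\times\Delta W+2(b_j\cdot\nabla_jW)u-2n_jb_j .$$

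Consequently

$$\begin{aligned}\langle u\times W,(-\Delta)^3w\rangle&=-\int\Delta(u\times W)\cdot\Delta W\\&=-2\int(b_j\cdot\nabla_jW)(u\cdot\Delta W)-2\int\nabla_l(n_jb_j)\cdot\nabla_lW\le P .\end{aligned}$$

By (3.2), the interpolation inequality $\|w\|_{H^4}^2\le\|w\|_{H^3}\|w\|_{H^5}$ and Young's inequality, the other term of $G$ contributes at most

$$\varepsilon\|B(u)u\|_{H^1}\|w\|_{H^5}\le\varepsilon\|w\|_{H^5}^2+P .$$

Thus (3.3) with $m=3$ gives $\frac d{dt}\|w\|_{H^3}^2\le P$, uniformly in $\varepsilon$.

**The limit.** The solutions of (3.1) therefore exist on a common interval $[0,T]$. They are bounded in $L^\infty_tH^3$, and their time derivatives are bounded in $L^\infty_tH^{-1}$. By the Rellich and Arzelà–Ascoli theorems, a sequence with $\varepsilon\to0$ converges in $C([0,T];H^2_{\rm loc})$. The terms containing $\varepsilon$ are $O(\varepsilon)$ in $L^\infty_tH^{-1}$, so the limit gives a regular solution with data $u_0$. ∎

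We record three consequences.

* A regular solution continues as long as $\|\nabla u\|_{H^2}$ stays bounded.
* It conserves energy, because $\frac d{dt}E=-\int\Delta u\cdot u_t=0$.
* If $u_0\in\mathcal E^a$, then $u(t)\in\mathcal E^a$. Indeed, equivariance follows from uniqueness. The value $u(t,o)\in\{\pm k\}$ is continuous in $t$ by (2.2), and $u(t)-u_0\in L^2$ fixes the limit at infinity.

## 4. The gauged derivative

### The energy space

Fix $a\in\mathbb S^2$. An equivariant $\mathbb R^3$-valued map $v$ satisfies $v_\theta=k\times v$, so

$$\|\nabla v\|_2^2=2\pi\int_0^\infty\big(|v_y|^2+|k\times v|^2\big)\,dy .$$

From $(p-q)\cdot(p+q)=0$ we also get

$$|p-q|\le3\,|k\times(p-q)|\qquad\text{for }p,q\in\mathbb S^2\text{ with }p_3,q_3\ge\tfrac12. \tag{4.1}$$

Hence, as functions of $y$, the profiles of maps in $\mathcal E^a$ are exactly the $\mathbb S^2$-valued elements of $k+H^1(0,\infty)$ that equal $a$ at $y=0$.

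It follows that $\mathfrak H^3\cap\mathcal E^a$ is dense in $\mathcal E^a$. Approximate a profile in $H^1$, hence uniformly, by smooth functions equal to $a$ for small $y$ and to $k$ for large $y$, and divide these by their length. The resulting maps are smooth, and all their derivatives are $O(1/s)$ at infinity, so they lie in $\mathfrak H^3$.

### The frame

Let $u\in\mathcal E^a$. On the ray $\theta=0$, consider the linear equation

$$v_r=(u\times u_r)\times v .$$

Its coefficient matrix is skew-symmetric and, by (2.1), integrable on every $[r,\infty)$ with $r>0$. So there is a unique solution with any given limit at infinity, and inner products of solutions are constant. The solution with limit $a$ is $u$ itself.

Fix once and for all a positive orthonormal basis $(a_1,a_2,a)$. Let $e_1,e_2$ be the solutions with limits $a_1,a_2$, extended equivariantly. Then $(e_1,e_2,u)$ is a positive orthonormal frame. Extending the dot product bilinearly, put

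$$\zeta=e_1+ie_2,\qquad\alpha=u_r\cdot\zeta,\qquad\beta=s^{-1}u_\theta\cdot\zeta .$$

The functions $\alpha$ and $\beta$ are radial, and

$$\zeta_r=-\alpha u,\qquad u_r=\operatorname{Re}(\bar\alpha\zeta),\qquad s^{-1}u_\theta=\operatorname{Re}(\bar\beta\zeta),\qquad(u\times v)\cdot\zeta=i\,v\cdot\zeta. \tag{4.2}$$

Since $u\times u_\theta=k-u_3u$,

$$\partial_ru_3=u_r\cdot(u\times u_\theta)=s\operatorname{Im}(\alpha\bar\beta). \tag{4.3}$$

Define the *field* of $u$ by

$$\Psi[u]=2^{-1/2}\big(e^{2i\theta}\psi_+,\ \psi_-\big),\qquad\psi_\pm=\alpha\pm i\beta .$$

The map $(\alpha,\beta)\mapsto\Psi$ is pointwise unitary. In particular $|\Psi[u]|=|\nabla u|$.

### The bi-Lipschitz estimate

For $M,r_0>0$, let

$$\mathcal K=\mathcal K(M,r_0)=\{u\in\mathcal E^a:\ \|\nabla u\|_2\le M,\ \ \|\nabla u\|_{L^2(r<r_0)}\le2\}.$$

Every ball of radius 1 in $\mathcal E^a$ lies in some $\mathcal K$. By Hölder's inequality, so does every subset on which $\nabla u$ is bounded in $L^2\cap L^6$.

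**Lemma 1.** *The metric space $(\mathcal K,d)$ is complete, and $d$ controls the uniform distance on it. For $u,\tilde u\in\mathcal K$,*

$$\|\Psi[u]-\Psi[\tilde u]\|_2\simeq d(u,\tilde u),\qquad|\zeta-\tilde\zeta|(r)\lesssim y(r)^{1/2}\,d(u,\tilde u),$$

*with constants depending only on $M$ and $r_0$.*

*Proof.* Write $\delta u=u-\tilde u$, and likewise for other quantities. Put $X=\|\nabla\delta u\|_2$ and $Y=\|\delta\Psi\|_2$.

For $r\le r_0$, (4.3) gives

$$1-u_3\le\frac1{4\pi}\|\nabla u\|_{L^2(r<r_0)}^2<\frac12,$$

and the same holds for $\tilde u$. So (4.1) gives $|\delta u|/s\le3|\nabla\delta u|$ there. For all $r$, (2.1) gives $|\delta u|^2\le yX^2$. Together these imply

$$\|\delta u/s\|_{L^2(\rho>r)}=\Big(2\pi\int_0^{y(r)}|\delta u|^2\,dy\Big)^{1/2}\lesssim\min\{1,y(r)\}\,X. \tag{4.4}$$

Letting $r\to0$, we see that on $\mathcal K$ the metric $d$ is equivalent to the $H^1(dy)$ distance of the profiles. Since $\mathcal K$ is closed in $k+H^1(dy)$, the first assertion follows.

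Now let $\sigma=|\delta\zeta|^2+|\delta u|^2$. By (4.2),

$$\delta\zeta_r=-(\delta\alpha)\,u-\tilde\alpha\,\delta u,\qquad\delta u_r=\operatorname{Re}\big(\overline{\delta\alpha}\,\zeta\big)+\operatorname{Re}\big(\overline{\tilde\alpha}\,\delta\zeta\big).$$

The terms containing $\tilde\alpha$ cancel in $\sigma_r$. Moreover $u\cdot\delta\zeta=-\tilde\zeta\cdot\delta u$, because $u\cdot\zeta=\tilde u\cdot\tilde\zeta=0$. Therefore

$$\sigma_r=2\operatorname{Re}\big[\,\overline{\delta\alpha}\;(\zeta+\tilde\zeta)\cdot\delta u\,\big]. \tag{4.5}$$

Since $\sigma(\infty)=0$, Cauchy–Schwarz and (4.4) give

$$\sigma(r)\le4\int_r^\infty|\delta\alpha||\delta u|\,d\rho\lesssim\min\{1,y(r)\}\,XY. \tag{4.6}$$

In the formula for $\delta u_r$, the first term has length $|\delta\alpha|$ and the second has length at most $|\tilde\alpha|\sigma^{1/2}$. The same formula holds for $s^{-1}\delta u_\theta$, with $\beta$ in place of $\alpha$. Hence

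$$|X-Y|\le M\sup\sigma^{1/2}\lesssim(XY)^{1/2}.$$

This forces $X\simeq Y$. The bound for $\delta\zeta$ then follows from (4.6). ∎

## 5. The equation for the field

Let $V=\frac2{1+c}\operatorname{diag}(1,-1)$. This potential is real and bounded, so $U(t)=e^{it(\Delta-V)}$ is unitary on $L^2(\mathbb H^2;\mathbb C^2)$. Define $N(\Psi)=\operatorname{diag}(Q_+,Q_-)\Psi$, where

$$Q_\pm=-\frac12|\psi_\pm|^2+\int_r^\infty\frac cs\big(|\alpha|^2-|\beta|^2\big)\,d\rho\ \pm\ \frac{2c}{s^2}\int_0^rs\operatorname{Im}(\alpha\bar\beta)\,d\rho .$$

In the variable $x=c-1$ we have $dx=s\,dr$ and $c/s^2\le1/x$. So the two integral operators are dominated by those of (S3). Hölder's inequality gives

$$\|N(\Psi)\|_2\lesssim\|\Psi\|_6^3,\qquad\|N(\Psi)-N(\tilde\Psi)\|_2\lesssim\big(\|\Psi\|_6+\|\tilde\Psi\|_6\big)^2\|\Psi-\tilde\Psi\|_6. \tag{5.1}$$

**Lemma 2.** *Let $u$ be a regular solution on $[0,T]$ with values in $\mathcal E^a$. Then $\Psi(t)=\Psi[u(t)]$ is Lipschitz from $[0,T]$ to $L^2$, and*

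$$\Psi(t)=U(t)\Psi(0)-i\int_0^tU(t-t')N(\Psi(t'))\,dt'. \tag{5.2}$$

*Proof.* The curve $u(t)$ stays in some $\mathcal K$ and is Lipschitz for $d$. By Lemma 1, $\Psi$ is Lipschitz in $L^2$ and $|\zeta_t|\lesssim y^{1/2}$. Locally in $r>0$, the map $u$ belongs to $L^\infty_tH^3\cap W^{1,\infty}_tH^1$. So does $\zeta$, by the equation $\zeta_r=-(u_r\cdot\zeta)u$. This justifies the following computation for $r>0$.

Put $\gamma=u_t\cdot\zeta$ and $A=\partial_te_1\cdot e_2$. Since $\partial_\theta e_1\cdot e_2=(k\times e_1)\cdot e_2=u_3$,

$$\zeta_r=-\alpha u,\qquad\zeta_\theta=-s\beta u-iu_3\zeta,\qquad\zeta_t=-\gamma u-iA\zeta .$$

Take the dot product of $\zeta$ with the identities $u_{r\theta}=u_{\theta r}$, $u_{rt}=u_{tr}$, $u_{\theta t}=u_{t\theta}$ and with (1.1). This gives

$$\beta_r+\frac cs\beta=\frac{iu_3}s\alpha,\qquad\alpha_t+iA\alpha=\gamma_r,\qquad\beta_t+iA\beta=\frac{iu_3}s\gamma,\qquad\gamma=i\Big(\alpha_r+\frac cs\alpha+\frac{iu_3}s\beta\Big). \tag{5.3}$$

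In terms of $\psi_\pm$,

$$\gamma=i\Big(\partial_r+\frac{c\pm u_3}s\Big)\psi_\pm,\qquad(\partial_t+iA)\psi_\pm=\Big(\partial_r\mp\frac{u_3}s\Big)\gamma .$$

Eliminating $\gamma$ yields

$$\Big(i\partial_t+\partial_r^2+\frac cs\partial_r\Big)\psi_\pm=\Big(A+\frac{1+u_3^2\pm2cu_3}{s^2}\mp\frac{\partial_ru_3}s\Big)\psi_\pm. \tag{5.4}$$

Since $u_3^2=1-s^2|\beta|^2$,

$$\frac{1+u_3^2\pm2cu_3}{s^2}=\frac{2\pm2}{s^2}\pm\frac2{1+c}-|\beta|^2\pm\frac{2c(u_3-1)}{s^2}. \tag{5.5}$$

To find $A$, put $g=|\alpha|^2-|\beta|^2$. Take the dot product of $\zeta_{rt}=\zeta_{tr}$ with $\bar\zeta$, and use the first and last equations of (5.3):

$$A_r=\operatorname{Im}(\alpha\bar\gamma)=-\frac12g_r-\frac csg .$$

We have $|A|\le|\zeta_t|\to0$ as $r\to\infty$, and $g\in L^1(\mathbb H^2)$. Hence

$$A=-\frac12g+\int_r^\infty\frac csg\,d\rho. \tag{5.6}$$

Insert (4.3), (5.5) and (5.6) into (5.4), and use $\frac12g+|\beta|^2\pm\operatorname{Im}(\alpha\bar\beta)=\frac12|\psi_\pm|^2$. The factor $e^{2i\theta}$ absorbs the term $4/s^2$ into the Laplacian. We obtain

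$$(i\partial_t+\Delta-V)\Psi=N(\Psi)\qquad\text{for }r>0. \tag{5.7}$$

It remains to include the origin. Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Then $\chi_n=\chi(y/n)$ vanishes near $o$ and tends to 1 elsewhere. In the coordinates $(y,\theta)$ one sees that

$$\|\nabla\chi_n\|_2^2+\|\Delta\chi_n\|_1=O(1/n).$$

Test (5.7) against $\chi_n\varphi$, with $\varphi\in C_c^\infty((0,T)\times\mathbb H^2)$. Since $|\Psi|=|\nabla u|$ is bounded, the terms containing derivatives of $\chi_n$ tend to zero. So (5.7) holds in distributions on $(0,T)\times\mathbb H^2$.

Finally, $\Psi_t$ and $N(\Psi)$ lie in $L^\infty_tL^2$. By essential self-adjointness, $\Psi(t)$ is in the domain of $\Delta$ for almost every $t$, and (5.2) follows. ∎

## 6. Proof of Theorem B

For $0<T\le1$, put

$$\|\Psi\|_{Z_T}=\|\Psi\|_{L^3([0,T];L^6)},\qquad\|\Psi\|_{S_T}=\sup_{0\le t\le T}\|\Psi(t)\|_2+\|\Psi\|_{Z_T}.$$

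These norms are finite for fields of regular solutions.

### Step 1. The difference estimate

For $\Phi\in L^2$,

$$U(t)\Phi=e^{it\Delta}\Phi-i\int_0^te^{i(t-t')\Delta}VU(t')\Phi\,dt',$$

and $\|VU(t')\Phi\|_2\le\|\Phi\|_2$. So (S4) and Minkowski's inequality give $\|U(\cdot)\Phi\|_{S_1}\le K\|\Phi\|_2$ for an absolute constant $K$.

After enlarging $K$, (5.1), (5.2) and Minkowski's inequality show that fields of regular solutions in $\mathcal E^a$ satisfy

$$\|\Psi\|_{Z_T}\le\|U(\cdot)\Psi(0)\|_{Z_T}+K\|\Psi\|_{Z_T}^3, \tag{6.1}$$

$$\|\Psi-\tilde\Psi\|_{S_T}\le K\|\Psi(0)-\tilde\Psi(0)\|_2+K\big(\|\Psi\|_{Z_T}+\|\tilde\Psi\|_{Z_T}\big)^2\|\Psi-\tilde\Psi\|_{S_T}.$$

Define $\eta>0$ by $32K\eta^2=1$. Then

$$\|\Psi\|_{Z_T},\ \|\tilde\Psi\|_{Z_T}\le2\eta\quad\Longrightarrow\quad\|\Psi-\tilde\Psi\|_{S_T}\le2K\|\Psi(0)-\tilde\Psi(0)\|_2. \tag{6.2}$$

### Step 2. Persistence of regularity

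**Claim.** *Let $u_0\in\mathfrak H^3\cap\mathcal E^a$ and $T\le1$ satisfy*

$$\|U(\cdot)\Psi[u_0]\|_{Z_T}<\eta. \tag{6.3}$$

*Then the regular solution with data $u_0$ exists on $[0,T]$, and $\|\Psi\|_{Z_T}\le2\eta$.*

Let $[0,T^*)$ be the maximal interval of existence. For $T'\le T$ with $T'<T^*$, the norm $\|\Psi\|_{Z_{T'}}$ is continuous in $T'$ and starts at 0. By (6.1) it cannot equal $2\eta$, since $\eta+8K\eta^3<2\eta$. So it stays below $2\eta$, and it suffices to prove $T^*>T$.

Suppose $T^*\le T$. By Lemma 2 there is $L$ such that $\|\Psi(\tau)-\Psi(0)\|_2\le L\tau$ for small $\tau>0$. Apply (6.2) to the two solutions $u$ and $u(\cdot+\tau)$. For every $T'<T^*$ and all sufficiently small $\tau$,

$$\|\Psi(\cdot+\tau)-\Psi\|_{S_{T'}}\le2KL\tau .$$

Divide by $\tau$, let $\tau\to0$, and then let $T'\to T^*$. This gives

$$\Psi_t\in L^\infty([0,T^*);L^2)\cap L^3([0,T^*);L^6).$$

The second bound shows that $\|\nabla u(t)\|_6=\|\Psi(t)\|_6$ is bounded on $[0,T^*)$. So $u(t)$ stays in one set $\mathcal K$. The first bound and Lemma 1 then give $\nabla u_t\in L^\infty([0,T^*);L^2)$.

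By (1.1), $\Delta u=-u\times u_t-|\nabla u|^2u$. In particular $|u_t|$ and $|\nabla u|^2$ are at most $|\Delta u|$. Differentiating,

$$|\nabla\Delta u|\le|\nabla u_t|+C|\nabla u||\nabla^2u| .$$

Using (S1) and (S2), we find for almost every $t<T^*$, with constants independent of $t$,

$$\|\nabla u\|_{H^2}\lesssim\|\nabla u\|_2+\|\nabla\Delta u\|_2\lesssim1+\|\nabla u\|_6\|\nabla^2u\|_3\lesssim1+\|\nabla u\|_{H^2}^{2/3}.$$

So $\|\nabla u\|_{H^2}$ is bounded on $[0,T^*)$, and Theorem A continues $u$ past $T^*$. This contradiction proves the claim.

### Step 3. Finite-energy data

Let $u_0\in\mathcal E^a$. Since $U(\cdot)\Psi[u_0]$ has finite $Z_1$ norm, (6.3) holds for some $T\in(0,1]$. Fix any such $T$.

By Lemma 1, $\Psi[\cdot]$ is Lipschitz on the unit ball about $u_0$. Choose a smaller open ball $\mathcal B$ about $u_0$ such that (6.3) holds throughout $\mathcal B$ and $\Psi[\mathcal B]$ has diameter at most $1/(2K)$ in $L^2$. By Step 2, all regular solutions with data in $\mathcal B\cap\mathfrak H^3$ exist on $[0,T]$, and (6.2) applies to any two of them.

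Fix one such solution $v^*$. Its gradient is bounded, so there is $r_0$ with $\|\nabla v^*(t)\|_{L^2(r<r_0)}\le1$ on $[0,T]$. For any other such solution $v$, (6.2) gives

$$\big\|\,|\nabla v(t)|-|\nabla v^*(t)|\,\big\|_2\le\|\Psi[v(t)]-\Psi[v^*(t)]\|_2\le1 .$$

Hence all these solutions take values in a single set $\mathcal K$. Lemma 1 now turns (6.2) into

$$\sup_{0\le t\le T}d\big(v(t),\tilde v(t)\big)\le C\,d\big(v(0),\tilde v(0)\big).$$

The set $\mathcal B\cap\mathfrak H^3$ is dense in $\mathcal B$, and $C([0,T];\mathcal K)$ is complete. So the solution map has a unique Lipschitz extension to $\mathcal B$. In particular, for every sequence of data in $\mathfrak H^3\cap\mathcal E^a$ tending to $u_0$, the regular solutions eventually exist on $[0,T]$ and converge to the same limit $u$.

By Lemma 1, these maps converge uniformly, and their gradients converge in $C_tL^2$. So the divergence form of (1.1) and conservation of energy pass to the limit. This proves (i).

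### Step 4. Small energy

Put $\varepsilon_0=\eta^2/(2K^2)$. If $E(u_0)<\varepsilon_0$, then

$$\|U(\cdot)\Psi[u_0]\|_{Z_1}\le K\sqrt{2E(u_0)}<\eta ,$$

so Step 3 applies with $T=1$. Energy is conserved, so it applies again at $u(1),u(2),\dots$. Composing finitely many of these Lipschitz solution maps, and shrinking $\mathcal B$ accordingly, gives the result on any interval $[0,n]$.

For negative times, use the symmetry

$$u(t,r,\theta)\mapsto\Sigma\,u(-t,r,-\theta),\qquad\Sigma=\operatorname{diag}(1,-1,1).$$

It preserves (1.1) and maps $\mathcal E^a$ isometrically onto $\mathcal E^{\Sigma a}$. This proves (ii). ∎
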